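\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Semilinear PDEs and cone rigidity]{Classification results and cone rigidity for semilinear PDEs \\ under nonnegative Ricci curvature: \\ a growth lemma for the P-function}
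\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of $-\Delta u=f(u)$ on $\RCD(0,N)$ spaces, for every real $N>2$ and every continuous $f$ such that $t^{-\frac{N+2}{N-2}}f(t)$ is nonincreasing. A nonconstant solution exists only if the space is a cone and $f$ is a multiple of the critical power on the range of the solution. The solution is then an Aubin--Talenti bubble centered at a vertex. Nothing is assumed on the energy or the growth of $u$, on the sign of $f$, or on the volume of balls. The proof rests on a local estimate for a $P$-function whose constant depends on $N$ alone. The results apply in particular to Riemannian manifolds with nonnegative Ricci curvature, possibly weighted or with convex boundary, and they give an almost rigidity theorem for local solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about positive solutions of semilinear elliptic equations of at most critical growth on spaces with nonnegative Ricci curvature. We determine all the solutions, and all the spaces that carry a nonconstant one.

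The model case is
\begin{equation}\label{eq_eucl}
-\Delta u=u^{\frac{d+2}{d-2}}\quad\text{in }\R^d,\qquad d\ge3 .
\end{equation}
Caffarelli, Gidas and Spruck \cite{CGS} showed that its positive solutions are the bubbles $(A+B|x-x_0|^2)^{-\frac{d-2}{2}}$ with $d(d-2)AB=1$. For subcritical powers there is no positive solution \cite{GS}. Li and Zhang \cite{LZ} proved a statement containing both facts: if $t^{-\frac{d+2}{d-2}}f(t)$ is nonincreasing, then a positive solution of $-\Delta u=f(u)$ in $\R^d$ is a constant or a bubble. Their proof uses moving spheres and so depends on the conformal symmetries of $\R^d$.

On a complete manifold with $\Ric\ge0$, a positive solution of the critical equation forces the manifold to be Euclidean. This was first shown under additional hypotheses in \cite{FMM,CM}. Ciraolo, Farina and Polvara \cite[Theorem 1.1]{CFP} proved it by a $P$-function method when $d=3,4,5$, and in higher dimensions when $u$ decays fast enough or belongs to $L^{\frac{2d}{d-2}}$. After work of Sun and Wang \cite{SW} on the $p$-Laplacian, these restrictions were recently removed by He, Sun and Wang \cite{HSW}. Their theorem concerns the pure critical power on smooth manifolds without boundary.

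\medskip

Here we treat all continuous nonlinearities in the class of Li and Zhang, and we replace the manifold by an $\RCD(0,N)$ space $(X,\sfd,\m)$. These are the infinitesimally Hilbertian metric measure spaces with nonnegative Ricci curvature and dimension at most $N$ in the synthetic sense \cite{AGS,EKS,Gigli}. Throughout, $N>2$ is a real number, $\m$ has full support, $X$ is not a point, $p_S=\frac{N+2}{N-2}$, and
\begin{equation}\label{hyp_f}
f\in C((0,\infty)),\qquad h(t):=t^{-p_S}f(t)\ \text{ is nonincreasing on }(0,\infty).
\end{equation}
A \emph{positive solution} of
\begin{equation}\label{eq_main}
-\Delta u=f(u)
\end{equation}
in an open set $\Omega\subset X$ is a positive $u\in C(\Omega)\cap W^{1,2}_\loc(\Omega)$ such that $\int\nabla u\cdot\nabla\vp=\int f(u)\vp$ for all $\vp\in\Lip_c(\Omega)$. We call $X$ a \emph{cone with vertex $x_0$} if it is the metric cone with vertex $x_0$ over some space $Y$, with a measure of the form $r^{N-1}dr\otimes\m_Y$.

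The main theorem reads as follows.

\begin{theorem}\label{thm_main}
Let $(X,\sfd,\m)$ be an $\RCD(0,N)$ space with $N>2$ and let $f$ satisfy \eqref{hyp_f}. If $u$ is a nonconstant positive solution of \eqref{eq_main} in $X$, then there are $x_0\in X$ and $A,B>0$ such that
\begin{itemize}
\item[(i)] $\m(B_r(x_0))=\m(B_1(x_0))\,r^N$ for all $r>0$, and $X$ is a cone with vertex $x_0$;
\item[(ii)] $f(t)=N(N-2)AB\,t^{p_S}$ for $0<t\le A^{-\frac{N-2}{2}}$;
\item[(iii)] $u(x)=\big(A+B\,\sfd(x,x_0)^2\big)^{-\frac{N-2}{2}}$ for all $x\in X$.
\end{itemize}
Conversely, if (i) and (ii) hold, then the function in (iii) solves \eqref{eq_main} in $X$.
\end{theorem}

In the smooth setting the theorem takes the following form.

\begin{corollary}\label{cor_smooth}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $d\ge2$ whose boundary is empty or convex. Let $N\ge d$, $N>2$, and let $V\in C^\infty(M)$ satisfy
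\[
\Ric+\nabla^2V-\frac{dV\otimes dV}{N-d}\ge0 .
\]
For $N=d$ this means that $V$ is constant and $\Ric\ge0$. Let $f$ satisfy \eqref{hyp_f} and let $u\in C^2(M)$ be a nonconstant positive solution of
\[
-\Delta_g u+\nabla V\cdot\nabla u=f(u)\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\partial M .
\]
Then $N=d$, the manifold is isometric to $\R^d$ or to a closed half-space, and (ii), (iii) of Theorem \ref{thm_main} hold. In the case of a half-space, $x_0\in\partial M$.
\end{corollary}

For $N=d$, $\partial M=\emptyset$ and $f(t)=t^{p_S}$, Corollary \ref{cor_smooth} is the semilinear case of \cite[Theorem 1.1]{HSW}, which contains \cite[Theorem 1.1]{CFP}. Our proof does not use either result. To our knowledge, Theorem \ref{thm_main} is new in each of the following directions.
\begin{itemize}
\item \emph{The nonlinearity.} Under the sole condition \eqref{hyp_f} the classification was known in $\R^d$ \cite{LZ}. Zhang \cite{Zhang} extended it to the $p$-Laplacian in $\R^d$, for $h$ between two positive constants. On curved spaces, Lu \cite{Lu} has Liouville theorems under a subcritical index condition on $f$.
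\item \emph{The boundary.} With convex boundary, J.~Li \cite{JLi} proved rigidity for finite energy solutions with the pure critical power. For the Laplacian we remove the energy assumption. Weighted manifolds were studied with the $P$-function in \cite{CFPe}.
\item \emph{The space.} On singular spaces the conclusion itself changes, since every cone carries bubbles. A corresponding statement was known for extremals of the sharp Sobolev inequality \cite{NV}, but not for arbitrary solutions.
\end{itemize}

\medskip

Theorem \ref{thm_main} is derived from a local estimate that is uniform both in the space and in the nonlinearity.

\begin{theorem}\label{thm_local}
Let $(X,\sfd,\m)$ be an $\RCD(0,N)$ space with $N>2$ and let $f$ satisfy \eqref{hyp_f}. Let $u$ be a positive solution of \eqref{eq_main} in $B_{2R}(x_0)$ with $f(u)\ge0$. Then
\begin{equation}\label{eq_local}
\frac{|\nabla u|^2}{u^2}+\frac{f(u)}{u}\le\frac{C}{R^2}\left(\frac{u}{\inf_{B_{2R}(x_0)}u}\right)^{\frac{2}{N-2}}\qquad\text{a.e. in }B_R(x_0),
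\end{equation}
where $C$ depends only on $N$.
\end{theorem}

For $f(t)=t^{p_S}$, the second term in \eqref{eq_local} gives Schoen's Harnack inequality
\[
\sup_{B_R(x_0)}u\,\cdot\inf_{B_{2R}(x_0)}u\le C R^{2-N}.
\]
On smooth manifolds with $\Ric\ge0$ this inequality is due to \cite[Theorem 1.2]{HSW}. The Euclidean sup--inf estimate of \cite{Zhang} allows nonconstant $h$, but its constant depends on the nonlinearity.

Since the $\RCD$ class is closed under limits, Theorem \ref{thm_main} also gives information on local solutions and on slightly negative curvature. The next statement applies to smooth manifolds, but its proof needs the classification on singular spaces.

\begin{corollary}\label{cor_almost}
For every $N>2$ and $\e>0$ there is $\delta>0$ with the following property. Let $X$ be an $\RCD(-\delta,N)$ space, and let $u$ be a positive solution of $-\Delta u=u^{p_S}$ in $B_{1/\delta}(x_0)$ with $u\le u(x_0)=1$. Then
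\[
\left|\frac{\m(B_r(x_0))}{\m(B_1(x_0))}-r^N\right|\le\e\ \text{ for }r\le\frac1\e,
\qquad
\left|u-\Big(1+\frac{\sfd(\cdot,x_0)^2}{N(N-2)}\Big)^{-\frac{N-2}{2}}\right|\le\e\ \text{ in }B_{1/\e}(x_0).
\]
Moreover, $(X,x_0)$ is $\e$-close, in the pointed Gromov--Hausdorff sense, to a cone pointed at a vertex.
\end{corollary}

\begin{remark}
$\ $
\begin{itemize}
\item[(i)] By Theorem \ref{thm_main}, there is no positive solution for $f(t)=t^q$ with any real $q<p_S$, nor for $f(t)=t^{p_S}/\log(e+t)$. For $f(t)=t^{p_S}-t^q$ with $q>p_S$, the only one is $u\equiv1$.
\item[(ii)] The monotonicity of $h$ cannot be dropped: every supercritical power has positive radial solutions in $\R^d$.
\item[(iii)] The cone over any $\RCD(N-2,N-1)$ space is $\RCD(0,N)$ \cite{Ketterer}. Hence nonflat spaces, and noninteger values of $N$, do occur in Theorem \ref{thm_main}.
\item[(iv)] The exponent $\frac2{N-2}$ in \eqref{eq_local} is optimal, as one sees by evaluating near the center of a concentrating bubble.
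\item[(v)] The papers \cite{SW,HSW,Zhang,JLi} also deal with the $p$-Laplacian for $p\neq2$, which is not considered here.
\end{itemize}
\end{remark}

\medskip

\noindent{\bf Strategy of the proof.} Let $v=u^{-\frac2{N-2}}$ and $b=\sqrt v$. We work with a function $P=2N|\nabla b|^2+\Phi(v)$ that satisfies
\[
\diver(u^2\nabla P)\ge0 .
\]
For the critical power this is the $P$-function of \cite{CFP}. The correction $\Phi$ for a monotone $h$ appears, in $\R^d$, in \cite{Zhang}. For Green functions, the quantity $|\nabla b|^2$ is Colding's \cite{Colding}.

In \cite{CFP} the inequality is integrated against cutoff functions, and the restriction on the dimension comes from the error terms. We use it instead as a maximum principle. The obstacle is that the weight $u^2$ may be very large in places. Suppose that $P\le\Lambda$. We combine three observations.
\begin{itemize}
\item[(a)] By the classical ground state substitution, $u(\Lambda-P)$ is superharmonic for the unweighted Laplacian.
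\item[(b)] The function $b$ is Lipschitz. Together with the sharp integrability of superharmonic functions, this produces a \emph{whole sphere} on which $u$ is comparable with its minimum.
\item[(c)] At a scale $r$ where $\sup b$ is a small fixed multiple of $\sqrt\Lambda\,r$, we have $P\le\Lambda/2$ on half of the ball.
\end{itemize}
By (a) and (c), $u(\Lambda-P)$ is bounded below. On the sphere of (b) we can divide by $u$, and the maximum principle then gives $P\le(1-\eta)\Lambda$ inside. Iterating this growth lemma proves Theorem \ref{thm_local}. Applied at large scales, (a) and (b) show that $P$ is constant for an entire solution. The passage from a local estimate to the classification is also the order followed in \cite{HSW}, where the local estimate is obtained by a different argument.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{sec_P} recalls the calculus that we need and establishes the inequality for $P$. Section \ref{sec_spheres} contains the estimates on spheres. The growth lemma and Theorem \ref{thm_local} are proved in Section \ref{sec_local}. Theorem \ref{thm_main} and its corollaries are proved in Section \ref{sec_class}.

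\section{The P-function}\label{sec_P}

Integrals and ``a.e.'' refer to $\m$, and $\sfd_y=\sfd(\cdot,y)$. Differential inequalities are meant weakly, against nonnegative functions in $\Lip_c$. By density they extend to nonnegative compactly supported functions in $W^{1,2}$. A function $w\in W^{1,2}_\loc$ is \emph{superharmonic} if $\Delta w\le0$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$.

Besides the chain and Leibniz rules \cite{Gigli}, we use the following facts about an $\RCD(0,N)$ space.

\begin{itemize}
\item[(R1)] $X$ is proper and geodesic, spheres are $\m$-null, and $\m(B_r(y))/r^N$ is nonincreasing in $r$ \cite{Sturm}.

\item[(R2)] $|\nabla\sfd_y|=1$ a.e., and $\Delta\sfd_y^2\le2N$ \cite{Gigli}. In particular $\sfd_y^{2-N}$ is subharmonic in $X\setminus\{y\}$.

\item[(R3)] If $w\in W^{1,2}_\loc(\Omega)$ and $|\nabla w|\le\ell$ a.e., then $w$ has a continuous representative, which is $\ell$-Lipschitz along every geodesic contained in $\Omega$. This is the local form of the Sobolev-to-Lipschitz property \cite{AGS}.

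\item[(R4)] If $w\ge0$ is superharmonic in $B_{2r}(y)$ and $0<q<\frac N{N-2}$, then
\[
\Big(\fint_{B_r(y)}w^q\Big)^{1/q}\le C(N,q)\essinf_{B_r(y)}w .
\]
This weak Harnack inequality follows from (R1) and the Poincar\'e inequality \cite{Rajala}; see \cite[Chapters 4 and 8]{BB}. A chain of balls reduces the dilation factor used there to $2$. It implies the strong minimum principle.

\item[(R5)] If $w$ and $\Delta w$ are bounded in $B_{2r}(y)$, then $|\nabla w|\le C(r^{-1}\|w\|_\infty+r\|\Delta w\|_\infty)$ a.e. in $B_r(y)$ \cite{Jiang}. For $r\le1$ this also holds on $\RCD(-1,N)$ spaces.

\item[(R6)] Let $w\in W^{1,2}(X)$ be bounded and Lipschitz, with $\Delta w\in W^{1,2}(X)$. Then $|\nabla w|^2\in W^{1,2}(X)$, and
\[
-\frac12\int\nabla|\nabla w|^2\cdot\nabla\vp\ge\int\vp\Big(\frac{(\Delta w)^2}N+\nabla w\cdot\nabla\Delta w\Big)
\]
for all bounded nonnegative $\vp\in W^{1,2}(X)$ \cite{EKS,Savare}. The heat flow does not increase Lipschitz constants \cite{AGS}. There are Lipschitz cutoff functions with bounded Laplacian \cite[Lemma 3.1]{MN}.

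\item[(R7)] If $\m(B_r(x_0))/r^N$ does not depend on $r$, then $X$ is a cone with vertex $x_0$ \cite[Theorem 1.1]{DPG}.
\end{itemize}

Since $f$ is only continuous, we need a form of the Bochner inequality in which the Laplacian is not differentiated. We write $\diver(\vp\nabla v)=\vp\Delta v+\nabla\vp\cdot\nabla v$.

\begin{lemma}\label{lem_bochner}
Let $v$ be locally Lipschitz in $\Omega$, with $\Delta v\in L^\infty_\loc(\Omega)$. Then $|\nabla v|^2\in W^{1,2}_\loc(\Omega)$, and for $0\le\vp\in\Lip_c(\Omega)$
\begin{equation}\label{bochner}
-\frac12\int\nabla|\nabla v|^2\cdot\nabla\vp\ge\frac1N\int\vp(\Delta v)^2-\int\Delta v\,\diver(\vp\nabla v).
\end{equation}
\end{lemma}

\begin{proof}
After multiplying by a cutoff function as in (R6), we may assume that $v$ is $\ell$-Lipschitz on $X$, with compact support and bounded Laplacian. Let $v_t$ be its heat flow. Then $|\nabla v_t|\le\ell$, and as $t\to0$ we have $v_t\to v$ in $W^{1,2}$ and $\Delta v_t\to\Delta v$ in $L^2$.

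By (R6) and an integration by parts, $v_t$ satisfies \eqref{bochner} for all bounded nonnegative $\vp\in W^{1,2}(X)$. The choice $\vp=|\nabla v_t|^2$ gives
\[
\tfrac12\|\nabla\vp\|_2^2\le\ell^2\|\Delta v_t\|_2^2+\ell\|\Delta v_t\|_2\|\nabla\vp\|_2 .
\]
Hence $|\nabla v_t|^2$ is bounded in $W^{1,2}$ and converges weakly there to $|\nabla v|^2$. We can therefore pass to the limit in \eqref{bochner}.
\end{proof}

Let $u$ be a positive solution of \eqref{eq_main} in $\Omega$. By (R5) it is locally Lipschitz. Set
\[
v=u^{-\frac2{N-2}},\qquad b=\sqrt v,\qquad H(s)=\frac2{N-2}\,h\big(s^{-\frac{N-2}2}\big).
\]
The function $H$ is continuous and nondecreasing. By the chain rule, \eqref{eq_main} is equivalent to
\begin{equation}\label{eq_v}
\Delta v=\frac N2\frac{|\nabla v|^2}v+\frac{H(v)}v .
\end{equation}
For $a>0$ we define
\begin{equation}\label{P_def}
P=P_a=2N|\nabla b|^2+\int_v^a\frac{H(t)}{t^2}\,dt,
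\qquad
\Psi(s)=\frac{H(s)}s-\int_s^a\frac{H(t)}{t^2}\,dt .
\end{equation}
We also allow $a=\infty$ when the integrals converge. Since $2N|\nabla b|^2=\frac N2|\nabla v|^2/v$, equation \eqref{eq_v} becomes
\begin{equation}\label{eq_split}
\Delta v=P+\Psi(v).
\end{equation}
The function $\Psi$ is continuous and nondecreasing. Indeed, for $s<s'$,
\begin{equation}\label{Psi_mon}
\Psi(s')-\Psi(s)=\frac{H(s')-H(s)}{s'}+\int_s^{s'}\frac{H(t)-H(s)}{t^2}\,dt\ge\frac{H(s')-H(s)}{s'}\ge0 .
\end{equation}

\begin{lemma}\label{lem_P}
We have $P\in W^{1,2}_\loc(\Omega)\cap L^\infty_\loc(\Omega)$. Let $I(\vp)=-\int\Psi(v)\diver(\vp\nabla v)$. Then, for $0\le\psi\in\Lip_c(\Omega)$,
\begin{equation}\label{eq_P}
-\int u^2\,\nabla P\cdot\nabla\psi\ge(N-1)\,I(v^{1-N}\psi)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The regularity of $P$ follows from Lemma \ref{lem_bochner}. Differentiating \eqref{P_def} and using \eqref{eq_v}, we get
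\[
v\nabla P=\frac N2\nabla|\nabla v|^2-\Delta v\,\nabla v .
\]
For $0\le\vp\in\Lip_c(\Omega)$, \eqref{bochner} and \eqref{eq_split} then give
\[
-\int v\nabla P\cdot\nabla\vp\ge-(N-1)\int\Delta v\,\diver(\vp\nabla v)=(N-1)\int\vp\,\nabla P\cdot\nabla v+(N-1)I(\vp).
\]
Take $\vp=v^{1-N}\psi$. The left-hand side becomes
\[
-\int v^{2-N}\nabla P\cdot\nabla\psi+(N-1)\int\vp\,\nabla P\cdot\nabla v .
\]
As $v^{2-N}=u^2$, this proves the first inequality.

For the second, let $\Psi_k$ be smooth nondecreasing functions converging to $\Psi$ locally uniformly. Then
\begin{equation}\label{I_lim}
I(\vp)=\lim_{k\to\infty}\int\vp\,\Psi_k'(v)|\nabla v|^2\ge0 . \qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{cor_super}
If $f(u)\ge0$ and $P\le\Lambda$ a.e. in $\Omega$ for a constant $\Lambda$, then $u(\Lambda-P)$ is superharmonic in $\Omega$.
\end{corollary}

\begin{proof}
Let $Z=\Lambda-P$ and $0\le\vp\in\Lip_c(\Omega)$. Then
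\[
\int\nabla(uZ)\cdot\nabla\vp=\int u^2\nabla Z\cdot\nabla\frac\vp u+\int\nabla u\cdot\nabla(Z\vp).
\]
The first term on the right is nonnegative by \eqref{eq_P}. The second equals $\int f(u)Z\vp\ge0$.
\end{proof}

\section{Estimates on spheres for solutions to \eqref{eq_main}}\label{sec_spheres}

In this section and the next, $u$ is a positive solution of \eqref{eq_main} in a ball, and $f(u)\ge0$. Thus $u$ is superharmonic, and $H\ge0$ on $[v(x),\infty)$ for each $x$ in the ball.

If the ball is all of $X$, then $X$ is compact, $u$ is constant and $f(u)=0$, so Theorem \ref{thm_local} is trivial. We exclude this case. The concentric spheres of smaller radius are then nonempty. We set
\[
\beta(y,r)=\max_{\overline B_r(y)}b=\Big(\min_{\overline B_r(y)}u\Big)^{-\frac1{N-2}},
\]
which is continuous and nondecreasing in $r$.

The first lemma controls the part of $P$ that comes from the nonlinearity. It refines Hadamard's three spheres theorem.

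\begin{lemma}\label{lem_radial}
Let $u$ be a solution in $B_{4T}(y)$ and write $\beta(r)=\beta(y,r)$. Then, for $0<r\le T$,
\begin{equation}\label{radial}
H\big(\beta(r)^2\big)\le C\,\frac{\beta(r)^4}{r^2},
\qquad
\int_{\beta(r)^2}^{\beta(T)^2}\frac{H(s)}{s^2}\,ds\le C\,\frac{\beta(r)^2}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>\tau_0:=(4T)^{2-N}$, let $F(\tau)$ be the minimum of $u$ on the closed ball with center $y$ and radius $\tau^{-\frac1{N-2}}$. The function $F$ is positive and nondecreasing, and the minimum is attained on the boundary sphere.

If $\ell$ is affine and nondecreasing, then $\ell(\sfd_y^{2-N})$ is subharmonic away from $y$. Comparing it with $u$ on annuli shows that $F$ is concave. Set $\gamma=2+\frac2{N-2}$. We claim that
\begin{equation}\label{ode}
f(F(\tau))\le-(N-2)^2\,\tau^\gamma F''(\tau)\qquad\text{for a.e. }\tau>\tau_0 .
\end{equation}

Let $\tau_1$ be a point at which $F$ has a second order Taylor expansion. If $F'(\tau_1)=0$, then $F$ is constant on $[\tau_1,\infty)$. In that case $u$ attains its minimum over the corresponding ball at $y$, so it is constant on that ball. Hence $f(F(\tau_1))=0$ and \eqref{ode} holds at $\tau_1$.

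Suppose now that $F'(\tau_1)>0$ and that \eqref{ode} fails at $\tau_1$. Choose $z$ with $\sfd_y(z)^{2-N}=\tau_1$ and $u(z)=F(\tau_1)$. For $\e>0$ let
\[
Q(\tau)=F(\tau_1)+F'(\tau_1)(\tau-\tau_1)+\tfrac12\big(F''(\tau_1)-\e\big)(\tau-\tau_1)^2 .
\]
Then $w=u-Q(\sfd_y^{2-N})$ is nonnegative near $z$ and vanishes at $z$. Since $Q'>0$ near $\tau_1$, (R2) gives
\[
\Delta w\le-f(u)-(N-2)^2\big(F''(\tau_1)-\e\big)\sfd_y^{2-2N}\qquad\text{near }z .
\]
We have $\sfd_y(z)^{2-2N}=\tau_1^\gamma$. So, for small $\e$, the right-hand side is less than a negative constant near $z$. This contradicts the strong minimum principle, and \eqref{ode} follows.

Since $F$ is positive and concave on $(\tau_0,\infty)$, the ratio $F(\sigma)/(\sigma-\tau_0)$ is nonincreasing and dominates the right derivative $F'(\sigma)$. Fix $\tau=r^{2-N}$ and put $k=F(\tau)/\tau=(r/\beta(r))^{N-2}$. For $\sigma\ge(2T)^{2-N}$ we have $\sigma-\tau_0\ge c\sigma$. Therefore
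\begin{equation}\label{F_low}
\frac{F(\sigma)}\sigma\ge c\max\{F'(\sigma),k\}\qquad\text{for }(2T)^{2-N}\le\sigma\le\tau .
\end{equation}

On $J=[2^{2-N}\tau,\tau]$ we have $cF(\tau)\le F\le F(\tau)$. Since $h$ is nonincreasing and $h(F(\tau))\ge0$, it follows that $f(F)\ge c\,h(F(\tau))F(\tau)^{p_S}$ on $J$. Integrating \eqref{ode} over $J$ and using \eqref{F_low}, we get
\[
c\,\tau^{1-\gamma}h(F(\tau))F(\tau)^{p_S}\le\int_J(-F'')\le F'(2^{2-N}\tau)\le C\,\frac{F(\tau)}\tau .
\]
As $\tau^{\gamma-2}=r^{-2}$ and $F(\tau)^{1-p_S}=\beta(r)^4$, this is the first inequality in \eqref{radial}.

For the second, substitute $s=F(\sigma)^{-\frac2{N-2}}$ and use \eqref{ode} and \eqref{F_low}:
\begin{align*}
\int_{\beta(r)^2}^{\beta(T)^2}\frac{H(s)}{s^2}\,ds
&=\frac4{(N-2)^2}\int_{T^{2-N}}^\tau f(F)F^{-\gamma}F'\,d\sigma
\le C\int_{T^{2-N}}^\tau\frac{F'\,(-F'')}{\max\{F',k\}^\gamma}\,d\sigma\\
&\le C\int_0^\infty\frac{\mu\,d\mu}{\max\{\mu,k\}^\gamma}\le Ck^{2-\gamma}=C\,\frac{\beta(r)^2}{r^2}.
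\end{align*}
In the second line we used the monotonicity of $F'$ and $\gamma>2$.
\end{proof}

The next lemma shows that, when $b$ is Lipschitz, the set where $u$ is large cannot meet all the spheres of an annulus.

\begin{lemma}\label{lem_sphere}
Let $u$ be a solution in $B_{4r}(y)$ and let $\beta=\beta(y,r)$. Assume that, for some $L\ge1$,
\begin{equation}\label{hyp_L}
|\nabla b|\le L\beta/r\qquad\text{a.e. in }B_{4r}(y).
\end{equation}
Then there are $\e=\e(N,L)>0$ and $s\in[r,\frac32r]$ such that $b\ge\e\beta$ on $\{\sfd_y=s\}$.
\end{lemma}

\begin{proof}
Apply (R4) on $B_{2r}(y)$ with $q=\frac{N-1/2}{N-2}$. This gives
\begin{equation}\label{wh_b}
\fint_{B_{2r}(y)}\Big(\frac\beta b\Big)^{N-\frac12}\le C .
\end{equation}
Let $0<\e\le\frac14$, and suppose that every sphere with radius in $[r,\frac32r]$ contains a point where $b<\e\beta$. Put $\rho=\e r/L$. For each integer $0\le j\le\frac r{4\rho}$, choose such a point $x_j$ with $\sfd_y(x_j)=r+2j\rho$.

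The balls $B_\rho(x_j)$ are disjoint and contained in $B_{2r}(y)$. By (R3), $b<2\e\beta$ on each of them. By (R1), each has measure at least $(\frac\rho{4r})^N\m(B_{2r}(y))$. The left-hand side of \eqref{wh_b} is therefore at least
\[
\frac r{4\rho}\Big(\frac\rho{4r}\Big)^N(2\e)^{\frac12-N}=c\,L^{1-N}\e^{-\frac12}.
\]
This is impossible when $\e$ is small in terms of $N$ and $L$.
\end{proof}

\begin{corollary}\label{cor_transfer}
Under the assumptions of Lemma \ref{lem_sphere}, suppose that $P\le\Lambda$ a.e. in $B_{4r}(y)$. Then
\[
\Lambda-P\ge c(N,L)\,\beta^{N-2}\essinf_{B_{2r}(y)}\,u(\Lambda-P)\qquad\text{a.e. in }B_r(y).
\]
\end{corollary}

\begin{proof}
Let $Z=\Lambda-P$, and let $s$ and $\e$ be given by Lemma \ref{lem_sphere}. By continuity, $b\ge\e\beta/2$ on a shell $\{|\sfd_y-s|<\sigma\}\subset B_{2r}(y)$. Almost everywhere on this shell,
\[
Z=b^{N-2}\,uZ\ge\kappa:=(\e\beta/2)^{N-2}\essinf_{B_{2r}(y)}uZ .
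\]
Hence $\psi=(\kappa-Z)_+\mathbf 1_{B_s(y)}$ belongs to $W^{1,2}(X)$ and has compact support in $B_{2r}(y)$. Using it in \eqref{eq_P} gives $\int u^2|\nabla\psi|^2\le0$. So $\psi$ is constant. Since it vanishes on the shell, $\psi=0$.
\end{proof}

\section{A local bound for the P-function}\label{sec_local}

\begin{proposition}\label{prop_local}
Let $u$ be a positive solution of \eqref{eq_main} in $B_{20R}(x_0)$ with $f(u)\ge0$, and let $a=\beta(x_0,2R)^2$. Then
\[
0\le2N|\nabla b|^2\le P_a\le\frac{Ca}{R^2}\qquad\text{a.e. in }B_R(x_0).
\]
\end{proposition}

\begin{proof}
Write $P=P_a$. In $B_{2R}(x_0)$ we have $v\le a$, and hence $P\ge2N|\nabla b|^2$. The function
\[
\Lambda(t)=\esssup_{B_t(x_0)}P
\]
is nonnegative and bounded on $[R,2R]$. We shall find $\eta=\eta(N)\in(0,1)$ such that
\begin{equation}\label{growth}
\Lambda(s)\le(1-\eta)\Lambda(t)+\frac{Ca}{(t-s)^2}\qquad\text{for }R\le s<t\le2R .
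\end{equation}
Put $\Lambda=\Lambda(t)$ and $\rho=(t-s)/4$. Let $\delta\in(0,1)$ be a constant, to be fixed in Step 2 in terms of $N$ only. If $\Lambda\le a/(\delta\rho)^2$, then \eqref{growth} is clear. So assume that $\Lambda>a/(\delta\rho)^2$, and fix $y\in B_s(x_0)$.

\medskip
\noindent\emph{-- Step 1: choice of the scale.} The continuous function $r\mapsto\beta(y,r)/r$ tends to $+\infty$ as $r\to0$. At $r=\rho$ it is at most $\sqrt a/\rho<\delta\sqrt\Lambda$. Hence there is $r\in(0,\rho)$ with
\begin{equation}\label{scale}
\beta:=\beta(y,r)=\delta\sqrt\Lambda\,r .
\end{equation}
In $B_{4r}(y)\subset B_t(x_0)$ we have $P\le\Lambda$, and so $|\nabla b|\le\sqrt\Lambda$. Thus \eqref{hyp_L} holds with $L=1/\delta$.

\medskip
\noindent\emph{-- Step 2: $P\le\Lambda/2$ on half of $B_r(y)$.} Let $\chi$ be a cutoff function for $B_r(y)\subset B_{2r}(y)$. Testing $\Delta u\le0$ with $\chi^2/u$ gives $\int\chi^2|\nabla\log u|^2\le4\int|\nabla\chi|^2$. Since $b\le\beta$ in $B_r(y)$, this inequality and (R4) with $q=1$ yield
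\[
\fint_{B_r(y)}|\nabla b|^2\le C\,\frac{\beta^2}{r^2},\qquad\fint_{B_r(y)}u\le C\beta^{2-N}.
\]
By Chebyshev's inequality there is a set $E\subset B_r(y)$, with $\m(E)\ge\frac12\m(B_r(y))$, on which
\[
|\nabla b|^2\le C\beta^2/r^2\qquad\text{and}\qquad c\beta^2\le v\le\beta^2 .
\]
We apply Lemma \ref{lem_radial} at $y$ with $T=4R$. This is allowed because $B_{16R}(y)\subset B_{20R}(x_0)$. Since $a\le\beta(y,4R)^2$, we obtain on $E$
\[
\int_v^a\frac{H(\xi)}{\xi^2}\,d\xi\le\frac{H(\beta^2)}v+\int_{\beta^2}^{\beta(y,4R)^2}\frac{H(\xi)}{\xi^2}\,d\xi\le C\,\frac{\beta^2}{r^2}.
\]
By \eqref{scale}, $P\le C_1\beta^2/r^2=C_1\delta^2\Lambda$ on $E$, where $C_1$ depends on $N$ and not on $\delta$. We fix $\delta$ so that $C_1\delta^2\le\frac12$.

\medskip
\noindent\emph{-- Step 3: conclusion.} By Corollary \ref{cor_super}, the function $u(\Lambda-P)$ is nonnegative and superharmonic in $B_{4r}(y)$. On $E$ it is at least $\frac12\beta^{2-N}\Lambda$. Hence (R4) and (R1) give
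\[
\essinf_{B_{2r}(y)}\,u(\Lambda-P)\ge c\,\beta^{2-N}\Lambda .
\]
Corollary \ref{cor_transfer} now shows that $\Lambda-P\ge\eta\Lambda$ a.e. in $B_r(y)$, with $\eta=\eta(N)\in(0,1)$. Countably many such balls cover $B_s(x_0)$, so \eqref{growth} follows.

It remains to iterate \eqref{growth} in the usual way. Choose $\lambda\in(0,1)$ with $\lambda^2>1-\eta$, and let $t_j=(2-\lambda^j)R$. Then
\[
\Lambda(R)\le(1-\eta)^j\Lambda(t_j)+\frac{Ca}{(1-\lambda)^2R^2}\sum_{i=0}^{j-1}\Big(\frac{1-\eta}{\lambda^2}\Big)^i ,
\]
and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Fix $y\in B_R(x_0)$, and put $R'=R/20$ and $a=\beta(y,2R')^2$. In $B_{R'}(y)$ we have $v\le a$, so $\Psi(v)\le\Psi(a)=H(a)/a$. By \eqref{eq_split}, Proposition \ref{prop_local} and Lemma \ref{lem_radial} with $r=T=2R'$,
\[
\Delta v\le P_a+\frac{H(a)}a\le\frac{Ca}{R^2}\le\frac C{R^2}\sup_{B_{2R}(x_0)}v\qquad\text{a.e. in }B_{R'}(y).
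\]
Dividing by $v$ gives \eqref{eq_local}, because \eqref{eq_v} can be written as
\[
\frac{\Delta v}v=\frac{2N}{(N-2)^2}\frac{|\nabla u|^2}{u^2}+\frac2{N-2}\frac{f(u)}u . \qedhere
\]
\end{proof}

\section{Classification results for entire solutions}\label{sec_class}

We begin with two preliminary lemmas. The first is the classical Keller--Osserman argument, and it disposes of the sign of $f$.

\begin{lemma}\label{lem_sign}
If $u$ is a positive solution of \eqref{eq_main} in $X$, then $f(u)\ge0$ in $X$.
\end{lemma}

\begin{proof}
Suppose that $f(u(y))<0$. Choose $t_0\in(0,u(y))$ with $h(t_0)=-\kappa<0$, and set
\[
U=\left(\frac{\sqrt{N(N-2)/\kappa}\;R}{R^2-\sfd_y^2}\right)^{\frac{N-2}2}\qquad\text{in }B_R(y).
\]
By (R2), $\Delta U\le\kappa U^{p_S}$. The function $\vp=(u-t_0-U)_+$ has compact support in $B_R(y)$. Where $\vp>0$ we have $f(u)\le-\kappa u^{p_S}$ and $u>U$. From
\[
\int|\nabla\vp|^2\le\kappa\int\big(U^{p_S}-u^{p_S}\big)\vp
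\]
we conclude that $\vp=0$. Thus $u(y)\le t_0+U(y)$. Since $U(y)\to0$ as $R\to\infty$, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem_lower}
Let $X$ be noncompact and $o\in X$. If $w\ge0$ is superharmonic in $X$ and not a.e. zero, then there is $\kappa>0$ such that $w\ge\kappa R^{2-N}$ a.e. in $B_R(o)$ for all $R\ge1$.
\end{lemma}

\begin{proof}
By (R4), $\kappa=\essinf_{B_2(o)}w$ is positive. Compare $w$ with the subharmonic function $\kappa(\sfd_o^{2-N}-T^{2-N})$ in $B_T(o)\setminus\overline B_1(o)$, and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_sign}, $f(u)\ge0$. Thus $u$ is superharmonic and nonconstant, and $X$ is noncompact. Fix $o\in X$, and write $B_R=B_R(o)$ and $\beta(R)=\beta(o,R)$. In this proof the constants $c_i$ may depend on $u$ and $o$.

\medskip
\noindent\emph{-- Step 1: $P$ is bounded.} Proposition \ref{prop_local} gives, for every $R>0$,
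\begin{equation}\label{glob}
2N|\nabla b|^2\le2N|\nabla b|^2+\int_v^{\beta(2R)^2}\frac{H(s)}{s^2}\,ds\le C\,\frac{\beta(2R)^2}{R^2}\qquad\text{a.e. in }B_R .
\end{equation}
Since $b$ is not constant, $|\nabla b|$ is bounded away from zero on some bounded set of positive measure. So \eqref{glob} bounds $\beta(2R)/R$ from below for large $R$. Lemma \ref{lem_lower}, applied to $u$, bounds it from above. Hence
\begin{equation}\label{beta_lin}
c_1R\le\beta(R)\le c_2R\qquad\text{for all large }R .
\end{equation}
Let $R\to\infty$ in \eqref{glob}. We find that $\int^\infty H(s)s^{-2}ds$ converges, and that $P:=P_\infty$ satisfies
\[
2N|\nabla b|^2\le P\le\Lambda:=\esssup_XP<\infty\qquad\text{a.e. in }X.
\]
In particular $\Lambda>0$. By \eqref{beta_lin}, condition \eqref{hyp_L} holds at $y=o$ for all large $r$, with $L$ independent of $r$.

\medskip
\noindent\emph{-- Step 2: $P$ is constant.} Suppose not. By Corollary \ref{cor_super} and Lemma \ref{lem_lower}, $u(\Lambda-P)\ge c_3r^{2-N}$ a.e. in $B_{2r}$ for $r\ge1$. Corollary \ref{cor_transfer} and \eqref{beta_lin} then give
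\[
\Lambda-P\ge c_4\,\beta(r)^{N-2}r^{2-N}\ge c_5>0\qquad\text{a.e. in }B_r
\]
for all large $r$, with $c_5$ independent of $r$. This contradicts the definition of $\Lambda$. So $P=\Lambda$ a.e.

\medskip
\noindent\emph{-- Step 3: $H$ is constant on the range of $v$.} Since $P$ is constant, \eqref{eq_P} shows that $I(\vp)=0$ for every nonnegative $\vp\in\Lip_c(X)$.

Let $x\in X$ and $T>v(x)$. By Lemma \ref{lem_sphere} and \eqref{beta_lin}, there is a ball $D=B_s\ni x$ such that $v>T$ on $\{\sfd_o=s\}$. Then $\vp=(T-v)_+\mathbf 1_D$ belongs to $\Lip_c(D)$. With $\Psi_k$ as in \eqref{I_lim}, define
\[
G_k(\xi)=\int_\xi^T(T-t)\Psi_k'(t)\,dt=\int_\xi^T\big(\Psi_k(t)-\Psi_k(\xi)\big)\,dt,
\qquad
G(\xi)=\int_\xi^T\big(\Psi(t)-\Psi(\xi)\big)\,dt
\]
for $\xi\le T$, and set $G_k=G=0$ on $(T,\infty)$. The function $G_k(v)\mathbf 1_D$ also belongs to $\Lip_c(D)$, so
\[
\int\vp\,\Psi_k'(v)|\nabla v|^2=-\int_D\nabla G_k(v)\cdot\nabla v=\int_DG_k(v)\,\Delta v .
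\]
Letting $k\to\infty$, we get $\int_DG(v)\Delta v=I(\vp)=0$.

Now $G\ge0$, and $\Delta v\ge\frac N2|\nabla v|^2/v$ by \eqref{eq_v}. Hence $G(v)|\nabla v|=0$ a.e. in $D$. The function $\int_v^\infty G$ therefore has zero gradient in $D$. It vanishes near $\{\sfd_o=s\}$, so it vanishes throughout $D$. In particular $G(v(x))=0$, which means that $\Psi$ is constant on $[v(x),T]$. By \eqref{Psi_mon}, so is $H$.

As $x$ and $T$ are arbitrary, $H$ equals a constant $H_0$ on $[v(x),\infty)$ for every $x$. It follows that $\Psi(v)=0$ and $P=(\frac N2|\nabla v|^2+H_0)/v$. With $A=H_0/\Lambda$ and $B=\Lambda/(2N)$, we arrive at
\begin{equation}\label{system}
\Delta v=2NB,\qquad|\nabla v|^2=4B(v-A)\qquad\text{a.e. in }X .
\end{equation}

\medskip
\noindent\emph{-- Step 4: the form of $u$.} By \eqref{system} and continuity, $v\ge A$. Take a ball $D$ as in Step 3. The minimum of $v$ on $\overline D$ is attained at some $x_0\in D$.

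Suppose that $v(x_0)>A$. By \eqref{system}, $(v-A)^{1-\frac N2}$ is harmonic near $x_0$, and it has a local maximum there. It is then constant near $x_0$, which contradicts $|\nabla v|^2=4B(v-A)>0$. Hence $A=v(x_0)>0$.

By \eqref{system} and (R3), $\sqrt{v-A+\e}$ is $\sqrt B$-Lipschitz for every $\e>0$. So
\[
w:=A+B\,\sfd_{x_0}^2-v\ge0,\qquad w(x_0)=0 .
\]
By (R2) and \eqref{system}, $w$ is superharmonic. The strong minimum principle gives $w\equiv0$, which is (iii). The range of $u$ is $(0,A^{-\frac{N-2}2}]$, and on it $h=\frac{N-2}2H_0=N(N-2)AB$. This is (ii). We have also shown that $\Delta\sfd_{x_0}^2=2N$.

\medskip
\noindent\emph{-- Step 5: the space, and the converse.} For any $x_0\in X$, (R2) says that $\nu=2N\m-\Delta\sfd_{x_0}^2$ is a nonnegative Radon measure. Let $W(r)=\m(B_r(x_0))$ and $J(r)=\int(r^2-\sfd_{x_0}^2)_+\,d\m$. Then $J'=2rW$ and $\int_{B_r(x_0)}\sfd_{x_0}^2=r^2W-J$. Therefore
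\[
\int(r^2-\sfd_{x_0}^2)_+\,d\nu=2NJ-4\int_{B_r(x_0)}\sfd_{x_0}^2=2\big((N+2)J-rJ'\big).
\]
So $\nu=0$ if and only if $J(r)/r^{N+2}$ is constant, that is, if and only if $W(r)/r^N$ is constant. Together with Step 4 and (R7), this proves (i).

Conversely, if (i) holds, then $\nu=0$. Hence $v=A+B\sfd_{x_0}^2$ solves \eqref{eq_v} with $H(v)$ replaced by $2NAB$. Under (ii), this says that the function in (iii) solves \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_smooth}]
With its Riemannian distance and the measure $e^{-V}d\mathrm{vol}_g$, the manifold $M$ is an $\RCD(0,N)$ space; see \cite{EKS}, and \cite{Han} for convex boundary. By the Neumann condition, $u$ solves \eqref{eq_main} on this space, so Theorem \ref{thm_main} applies.

As $r\to0$, the measure of $B_r(x_0)$ is comparable with $r^d$. Hence $N=d$. A cone is isometric to each of its rescalings about the vertex, and therefore to its tangent cone at the vertex. This tangent cone is $\R^d$ if $x_0$ is an interior point, and a closed half-space if $x_0\in\partial M$.
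\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_almost}]
Suppose that the statement fails for some $\e$ along a sequence $(X_k,x_k,u_k)$ with $\delta_k\to0$. Normalize the measures so that $\m_k(B_1(x_k))=1$. Note that $B_{1/\delta_k}(x_k)\neq X_k$, since otherwise the test function $1$ would give $\int u_k^{p_S}=0$.

By compactness and stability \cite{GMS}, a subsequence converges in the pointed measured Gromov--Hausdorff sense to an unbounded $\RCD(0,N)$ space $(X,x)$. By (R5), the functions $u_k$ are uniformly Lipschitz on balls of any fixed radius. Along a further subsequence they converge locally uniformly to a function $u$ with $0\le u\le u(x)=1$. The stability of the Laplacian on balls \cite[Theorem 4.4]{AH} gives $-\Delta u=u^{p_S}$ in $X$. In particular $u$ is nonconstant, and it is positive by the strong minimum principle.

Theorem \ref{thm_main} now applies. Since $u$ attains its maximum $1$ at $x$, the vertex is $x$, and $A=1$, $B=\frac1{N(N-2)}$. The monotone functions $r\mapsto\m_k(B_r(x_k))$ converge pointwise to $r^N$, hence locally uniformly. All three conclusions therefore hold for large $k$, a contradiction.
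\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AH} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018), 1--23.

\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CM} G. Catino, D. D. Monticelli, \emph{Semilinear elliptic equations on manifolds with nonnegative Ricci curvature}, J. Eur. Math. Soc.; arXiv:2203.03345.

\bibitem{CFPe} G. Ciraolo, A. Farina, T. Petitt, \emph{Rigidity of weighted manifolds via classification results for semilinear equations}, arXiv:2512.13181.

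\bibitem{CFP} G. Ciraolo, A. Farina, C. C. Polvara, \emph{Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a P-function approach}, arXiv:2406.13699.

\bibitem{Colding} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

\bibitem{DPG} G. De Philippis, N. Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. 26 (2016), 1526--1587.

\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{FMM} M. Fogagnolo, A. Malchiodi, L. Mazzieri, \emph{A note on the critical Laplace equation and Ricci curvature}, J. Geom. Anal. 33 (2023), 178.

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

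\bibitem{Gigli} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015), 1071--1129.

\bibitem{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, Adv. Math. 373 (2020), 107327.

\bibitem{HSW} J. He, L. Sun, Y. Wang, \emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{Jiang} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014), 1373--1394.

\bibitem{Ketterer} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015), 1228--1275.

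\bibitem{JLi} J. Li, \emph{Critical $p$-Laplace equation on complete manifolds with convex boundary}, arXiv:2612.03096.

\bibitem{LZ} Y. Y. Li, L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003), 27--87.

\bibitem{Lu} Z. Lu, \emph{Gradient estimate and universal bounds for semilinear elliptic equations on $\RCD^*(K,N)$ metric measure spaces}, arXiv:2308.14764.

\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854.

\bibitem{NV} F. Nobili, I. Y. Violo, \emph{Stability of Sobolev inequalities on Riemannian manifolds with Ricci curvature lower bounds}, Adv. Math. 440 (2024), 109521.

\bibitem{Rajala} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

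\bibitem{Savare} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\bibitem{SW} L. Sun, Y. Wang, \emph{Critical quasilinear equations on Riemannian manifolds}, arXiv:2502.08495.

\bibitem{Zhang} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}

\end{document}
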